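\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Inducibility of the dominated triangle without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burke, Lidick\'y, Pfender and Phillips on the inducibility and the extremal tournaments of $C_3^+$, the cyclic triangle dominated by a fourth vertex. The original proof rests on seven computer-generated flag algebra certificates. Ours needs no computer: it uses the replacement of one vertex, the reversal of one arc, and the Cauchy--Schwarz inequality. It also determines the sizes of the two parts of an extremal tournament up to an additive constant.
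\end{abstract}

\section{Introduction}

How often can a fixed tournament $F$ appear in a large tournament $T$? Write $I(F,T)$ for the number of subtournaments of $T$ isomorphic to $F$, and $i(F,T)=I(F,T)/\binom{|T|}{|F|}$ for their density. The maxima of these quantities over all $n$-vertex tournaments are $I(F,n)$ and $i(F,n)$, and a tournament attaining them is \emph{extremal}. Averaging over subtournaments shows that $i(F,n)$ does not increase with $n$. Its limit $i(F)$ is the \emph{inducibility} of $F$, a notion introduced for graphs by Pippenger and Golumbic~\cite{PG}. Few inducibilities are known, and many of the known ones come from computer calculations with Razborov's flag algebras~\cite{Raz}. See~\cite{BGK,CPS} for such results on oriented graphs and tournaments.

Burke, Lidick\'y, Pfender and Phillips~\cite{BLPP} settled the problem for all tournaments on at most four vertices. Every case has a short elementary proof, except for the tournament $C_3^+$, which consists of a cyclic triangle $C_3$ and a source, and its reversal $C_3^-$. The extremal construction for $C_3^+$ is due to Bo\.zyk, Grzesik and Kielak~\cite{BGK} and, independently, to Burgher and Burke (see~\cite{BLPP}). Its optimality is the main theorem of~\cite{BLPP}. The proof solves seven semidefinite programs, with flags on up to eight vertices, and the certificates are too large to print. We are not aware of any other proof.

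In this paper we prove that theorem by hand and from first principles. We keep the plan of~\cite{BLPP}: split the vertices by degree, orient all arcs between the two parts by an arc reversal argument, and then study each part. The main new ingredient is Claim~\ref{mix}, an inequality obtained by replacing a vertex with a random mixture of two vertices. It yields both the gap in the degrees and the direction of the arcs.

Our other tools are familiar. Replacing a vertex by a copy of another one is Zykov symmetrization, which is also used in~\cite{BLPP}. General attachments of a new vertex and changes of a single edge are standard in stability arguments, see for instance~\cite{LPSS}. We count with the $\pm1$ matrix of a tournament, as Chung and Graham~\cite{CG} did for quasi-randomness. Belkouche, Boussa\"iri, Lakhlifi and Zaidi~\cite{BBLZ} expressed $I(C_3^+,T)+I(C_3^-,T)$ in terms of this matrix, and Sikora and Kuc~\cite[Section~8]{SK} give a related identity for $4$-vertex subtournaments.

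\section{Results}

We begin with the construction. Suppose that the vertex set of a tournament $T$ is partitioned into $H$ and $L$, and every arc between these sets points from $H$ to $L$. A copy of $C_3^+$ meeting both sets has its source in $H$ and its triangle in $L$, so
\begin{equation}\label{split}
I(C_3^+,T)=I(C_3^+,T[H])+|H|\,I(C_3,T[L])+I(C_3^+,T[L]).
\end{equation}
Fix $t\in[0,1)$, let $T[H]$ be extremal on $\lfloor tn\rfloor$ vertices, and let $T[L]$ be a uniformly random tournament on $n-\lfloor tn\rfloor$ vertices. The expected densities of $C_3$ and $C_3^+$ in $T[L]$ are $\frac14$ and $\frac18$. Letting $n\to\infty$ in~\eqref{split} gives $i(C_3^+)\ge t^4i(C_3^+)+t(1-t)^3+\frac18(1-t)^4$, that is,
\begin{equation}\label{lower}
i(C_3^+)\ge f(t):=\frac{(1-t)^3(1+7t)}{8(1-t^4)}\qquad\text{for all } t\in[0,1).
\end{equation}

A sequence of tournaments with orders tending to infinity is \emph{quasi-random} if the density of every fixed tournament tends to its expected density in a uniformly random tournament. The theorem says that all large extremal tournaments arise from the construction, with a quasi-random part in place of the random one.

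\begin{theorem}\label{main}
Let $\alpha=\frac15(2\sqrt[3]{9}-2-\sqrt[3]{3})$, and for each $n$ let $T_n$ be an $n$-vertex tournament which is extremal for $C_3^+$. For all large $n$ there is a partition $V(T_n)=H_n\cup L_n$ such that
\begin{itemize}
\item[(i)] every arc between $H_n$ and $L_n$ points from $H_n$ to $L_n$,
\item[(ii)] $I(C_3^+,T_n[H_n])=I(C_3^+,|H_n|)$,
\item[(iii)] the sequence $(T_n[L_n])$ is quasi-random, and
\item[(iv)] $|H_n|=\alpha n+O(1)$.
\end{itemize}
Moreover,
\[
i(C_3^+)=\tfrac18\left(8-9\sqrt[3]{3}+3\sqrt[3]{9}\right)\approx0.1575.
\]
\end{theorem}

By (ii), the same structure repeats inside $H_n$. Reversing all arcs gives the corresponding result for $C_3^-$. Part (iv) sharpens the estimate $|H_n|=(\alpha+o(1))n$ proved in~\cite{BLPP}. That estimate is printed there as $\alpha n+o(1)$, which has to be read in the normalized sense, since the integers $|H_{n+1}|-|H_n|$ cannot converge to $\alpha$. For the same reason, the order of the error in (iv) is best possible.

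To state the counting formulas behind the proof, let $T$ be a tournament on a set $V$ of $n$ vertices. Put $a_{xy}=1$ if $x\to y$, $a_{xy}=-1$ if $y\to x$, and $a_{xx}=0$. Let $a_x=(a_{xu})_{u\in V}$ be the row of $x$. For $p,q\in\mathbb R^V$ define
\[
\ip pq=\frac1n\sum_{u\in V}p(u)q(u),\qquad \|p\|^2=\ip pp,\qquad (Ap)(x)=\ip{a_x}{p}.
\]
The operator $A$ is skew-symmetric, so $\ip{Ap}{q}=-\ip{p}{Aq}$ and $\ip{p}{Ap}=0$. Let $\one$ be the all-ones vector and $s=A\one$. We call $s(x)=(d^+(x)-d^-(x))/n$ the \emph{score} of $x$. Scores lie in $[-1,1]$ and have mean zero. With powers of $s$ taken coordinatewise, set
\[
\Phi(p)=\ip{p}{\one}^3-3\ip{p}{s^2}-3\|Ap\|^2
\qquad\text{and}\qquad
\tau(T)=\frac1n\sum_{x\in V}\|Aa_x\|^2 .
\]

\begin{proposition}\label{count}
The following statements hold, with absolute implied constants.
\begin{itemize}
\item[(a)] Each vertex $x$ lies in $\frac{n^3}{48}(1+\Phi(a_x))+O(n^2)$ copies of $C_3^+$. If $p\in[-1,1]^V$ and a new vertex $z$ dominates each $u\in V$ independently with probability $\frac12(1+p(u))$, then the expected number of copies containing $z$ is $\frac{n^3}{48}(1+\Phi(p))+O(n^2)$.
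\item[(b)] Replacing an arc $y\to x$ by $x\to y$ changes $I(C_3^+,T)$ by
\[
\tfrac{n^2}{8}\left(s(x)^2-s(y)^2+2\ip{a_y}{Aa_x}\right)+O(n).
\]
\item[(c)] We have
\[
i(C_3^+,T)=\tfrac18\left(1+4\ip{s^3}{\one}-3\tau(T)\right)+O(\tfrac1n),\qquad
i(C_3,T)=\tfrac14\left(1-3\|s\|^2\right)+O(\tfrac1n).
\]
\item[(d)] A sequence of tournaments with orders tending to infinity and $\tau\to0$ is quasi-random.
\end{itemize}
\end{proposition}

The formula for $i(C_3,T)$ is classical~\cite{KBS}, and (d) is the even $4$-cycle criterion of Chung and Graham~\cite{CG}. We include their short proofs.

\section{Proof of Proposition~\ref{count}}

\begin{proof}[Proof of Proposition~\ref{count}]
For a set $Q$ of four vertices, labeled $1,2,3,4$, let
\[
S(Q)=\sum_{x\in Q}\ \prod_{u\in Q\setminus\{x\}}a_{xu},\qquad
Z(Q)=a_{12}a_{23}a_{34}a_{41}+a_{12}a_{24}a_{43}a_{31}+a_{13}a_{32}a_{24}a_{41}.
\]
These are sums over the four spanning stars and the three $4$-cycles on $Q$, and they do not depend on the labeling. Start with the transitive tournament in which $j\to k$ for $j<k$. Reversing at most one arc produces each of the four tournaments on four vertices, with the following values.
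\[
\begin{array}{c|cccc}
\text{reversed arc}&\text{none}&14&13&24\\
\text{tournament}&\text{transitive}&\text{strongly connected}&C_3^-&C_3^+\\ \hline
S&0&0&-4&4\\
Z&1&1&-3&-3
\end{array}
\]
Hence
\begin{equation}\label{ind}
1+S(Q)-Z(Q)=\begin{cases}8&\text{if $Q$ induces $C_3^+$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

(a) Sum~\eqref{ind} over all sets $Q$ containing $z$ and take expectations. The variables $a_{zu}$ are independent with means $p(u)$, so $48$ times the expected number of copies containing $z$ equals
\[
\sum_{(u,v,w)}\bigl(1+p(u)p(v)p(w)-3p(u)a_{uv}a_{uw}+3p(u)a_{uv}a_{vw}p(w)\bigr),
\]
where the sum is over ordered triples of distinct vertices of $V$. Allowing repeated vertices changes the sum by $O(n^2)$ and turns it into $n^3(1+\Phi(p))$, because $\ip{p}{A^2p}=-\|Ap\|^2$. For a vertex $x$ of $T$ we get the same sum with $p=a_x$, except that the $O(n^2)$ triples containing $x$ are omitted.

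(b) Sum~\eqref{ind} over all $Q$ and write $a_{yx}=-a_{xy}$. This expresses $8I(C_3^+,T)$ as an affine function of $a_{xy}$. Its slope is
\[
\sum_{(u,v)}\left(\tfrac12a_{xu}a_{xv}-\tfrac12a_{yu}a_{yv}-a_{yu}a_{uv}a_{vx}\right)
=\tfrac{n^2}{2}\left(s(x)^2-s(y)^2+2\ip{a_y}{Aa_x}\right)+O(n),
\]
where $(u,v)$ runs over ordered pairs of distinct vertices outside $\{x,y\}$. The reversal increases $a_{xy}$ by $2$.

(c) The average vertex lies in $i(C_3^+,T)\binom{n-1}{3}$ copies of $C_3^+$. The average of the rows $a_x$ is $-s$, so the average of $\Phi(a_x)$ is $4\ip{s^3}{\one}-3\tau(T)$. The first formula now follows from (a). For the second, the number of transitive triples is $\sum_x\binom{d^+(x)}{2}=\frac{n^3}{8}(1+\|s\|^2)+O(n^2)$.

(d) Since $\tau(T)=\operatorname{tr}\bigl((AA^{\mathsf T})^2\bigr)$, the operator norm of $A$ is at most $\tau(T)^{1/4}$. Let $F$ be a fixed tournament on $\{1,\dots,m\}$, and choose $x_1,\dots,x_m\in V$ independently and uniformly. Up to $o(1)$, the probability that $j\mapsto x_j$ embeds $F$ is the expectation of $\prod_{jk\in E(F)}\frac12(1+a_{x_jx_k})$. Expand the product. In a non-constant term, choose a factor $a_{x_jx_k}$ and fix all vertices except $x_j$ and $x_k$. The conditional expectation has the form $\ip{p}{Aq}$ with $p,q\in[-1,1]^V$, so its absolute value is at most $\tau(T)^{1/4}$. Thus the probability tends to $2^{-\binom m2}$, as required.
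\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\lambda=i(C_3^+)$ and $T=T_n$, where $n$ is large. All error terms below are uniform in the vertices and vectors involved. Blowing up an extremal tournament on $m$ vertices shows that $\lambda\ge24I(C_3^+,m)/m^4$. Together with $i(C_3^+,m)\ge\lambda$, this gives
\begin{equation}\label{rate}
i(C_3^+,m)=\lambda+O(1/m).
\end{equation}

We first optimize the lower bound~\eqref{lower}. Let
\[
g(t)=\frac{(1-t)^3}{4(1-t^3)}=\frac{(1-t)^2}{4(1+t+t^2)}.
\]

\begin{claim}\label{calc}
We have $0<\alpha<\frac12$ and $\max_{[0,1)}f=f(\alpha)=g(\alpha)=\frac18(8-9\sqrt[3]{3}+3\sqrt[3]{9})$.
\end{claim}

\begin{proof}
The polynomial $P(t)=5t^3+6t^2+6t-1$ is increasing, and $P(0)<0<P(\frac12)$. With $w=5t+2$ we have $25P(t)=w^3+18w-69$, which vanishes at $w=2\theta^2-\theta$ for $\theta=\sqrt[3]{3}$. So $\alpha$ is the real root of $P$. The identities
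\[
\frac{f'(t)}{f(t)}=\frac{-4P(t)}{(1+7t)(1-t^4)}
\qquad\text{and}\qquad
\frac{f(t)}{g(t)}=1+\frac{(1-t)P(t)}{2(1-t^4)}
\]
show that $\max f=f(\alpha)=g(\alpha)$. Finally, using $\theta^3=3$,
\[
g(\alpha)=\frac{37+26\theta-27\theta^2}{4(7+11\theta+3\theta^2)}=\frac{8-9\theta+3\theta^2}{8}.\qedhere
\]
\end{proof}

Next, symmetrization shows that every row of $T$ nearly maximizes $\Phi$ on the whole cube $[-1,1]^V$.

\begin{claim}\label{sym}
For all $x\in V$ and $p\in[-1,1]^V$, we have
\[
\Phi(p)\le\Phi(a_x)+O(1/n)\qquad\text{and}\qquad\Phi(a_x)=8\lambda-1+O(1/n).
\]
\end{claim}

\begin{proof}
Add a random vertex $z$ as in Proposition~\ref{count}(a), and delete $x$. Only $O(n^2)$ copies of $C_3^+$ contain both $x$ and $z$, so the expected gain is $\frac{n^3}{48}(\Phi(p)-\Phi(a_x))+O(n^2)$. By extremality the gain is never positive, which proves the inequality. Taking $p$ to be another row, we see that any two of the values $\Phi(a_x)$ differ by $O(1/n)$. By Proposition~\ref{count}(a) and~\eqref{rate}, their average is $8\lambda-1+O(1/n)$.
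\end{proof}

The segment between two rows lies in the cube, and $\Phi$ is nearly maximal at both of its ends. This gives the key inequality.

\begin{claim}\label{mix}
For all $x,y\in V$,
\[
3\|A(a_x-a_y)\|^2\le\bigl(s(x)-s(y)\bigr)^2\bigl(s(x)+2s(y)\bigr)+o(1).
\]
\end{claim}

\begin{proof}
Let $\delta=s(x)-s(y)$. By the definition of $\Phi$,
\[
\psi(t):=\Phi\bigl(a_y+t(a_x-a_y)\bigr)-\Phi(a_y)=c_1t+c_2t^2+c_3t^3,
\]
where $c_2=3s(y)\delta^2-3\|A(a_x-a_y)\|^2$ and $c_3=\delta^3$ are bounded. Claim~\ref{sym} gives $\psi(n^{-1/2})\le O(1/n)$, and hence $c_1\le O(n^{-1/2})$. It also gives $c_1+c_2+c_3=\psi(1)=O(1/n)$. Therefore $c_2+c_3\ge-O(n^{-1/2})$. This is the claim, since $3s(y)+\delta=s(x)+2s(y)$.
\end{proof}

We partition the vertices by the sign of their score:
\[
H=H_n=\{x:s(x)\ge0\},\qquad L=L_n=\{y:s(y)<0\},\qquad h=\frac{|H|}{n},\qquad \ell=\frac{|L|}{n}.
\]
Fix a vertex $v$ of minimum score and write $s(v)=-\sigma$, so $\sigma\ge0$. The scores lie in $[-\sigma,1]$ and have mean zero, so $0\le\ip{s+\sigma\one}{\one-s}=\sigma-\|s\|^2$. By~\eqref{lower} we have $8\lambda-1\ge8f(\frac17)-1=\frac{13}{50}>\frac14$. Thus Claim~\ref{sym} gives
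\[
\tfrac14\le\Phi(a_v)=-\sigma^3-3\ip{a_v}{s^2}-3\|Aa_v\|^2\le3\|s\|^2-3\|Aa_v\|^2\le3\sigma-3\|Aa_v\|^2,
\]
that is,
\begin{equation}\label{sigma}
\sigma\ge\tfrac1{12}+\|Aa_v\|^2.
\end{equation}
Applying Claim~\ref{mix} with $y=v$, we obtain for every $x\in V$ that
\begin{equation}\label{key}
3\|A(a_x-a_v)\|^2\le\bigl(s(x)+\sigma\bigr)^2\bigl(s(x)-2\sigma\bigr)+o(1).
\end{equation}
These two inequalities drive the next two claims. The first one says that all vertices in $L$ behave like $v$.

\begin{claim}\label{gap}
Every $y\in L$ satisfies $s(y)=-\sigma+o(1)$ and $\|A(a_y-a_v)\|=o(1)$. Moreover,
\[
\tfrac1{13}-o(1)\le h\le\tfrac13+o(1).
\]
\end{claim}

\begin{proof}
For $y\in L$ we have $s(y)-2\sigma\le-\frac16$ by~\eqref{sigma}. So~\eqref{key} gives
\[
3\|A(a_y-a_v)\|^2+\tfrac16\bigl(s(y)+\sigma\bigr)^2\le o(1),
\]
which proves the first statement. For $x\in H$ we have $s(x)+\sigma\ge\frac1{12}$, so~\eqref{key} gives $s(x)\ge2\sigma-o(1)$. As the scores sum to zero, $\frac1n\sum_{x\in H}s(x)=\sigma\ell+o(1)$, and therefore
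\[
2\sigma h-o(1)\le\sigma\ell\le h+o(1).
\]
The bounds on $h$ follow from $\sigma\ge\frac1{12}$ and $h+\ell=1$.
\end{proof}

\begin{claim}\label{cut}
Every vertex of $H$ dominates every vertex of $L$.
\end{claim}

\begin{proof}
Let $b\in[-1,1]^V$ be the average of the rows $a_y$ with $y\in L$, and let $\beta=\|b\|^2$. By Claim~\ref{gap} and the triangle inequality,
\begin{equation}\label{close}
\|Ab-Aa_y\|=o(1)\qquad\text{for every }y\in L,\text{ including }y=v.
\end{equation}
We first bound $\beta$. If $\one_L$ is the indicator vector of $L$, then $A\one_L=-\ell b$. By Cauchy--Schwarz,
\[
\ell\beta=-\ip{b}{A\one_L}=\ip{Ab}{\one_L}\le\sqrt{\ell}\,\|Ab\|.
\]
With~\eqref{close} and $\ell\ge\frac23-o(1)$, this gives $\|Aa_v\|^2\ge\frac23\beta^2-o(1)$. By~\eqref{sigma},
\begin{equation}\label{beta}
\sigma-\tfrac13\beta\ge\tfrac1{12}+\tfrac23\beta^2-\tfrac13\beta-o(1)
=\tfrac1{24}+\tfrac23\left(\beta-\tfrac14\right)^2-o(1).
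\end{equation}

Now let $x\in H$ and $y\in L$, and put $\delta=s(x)+\sigma\ge\frac1{12}$. Skew-symmetry and two applications of~\eqref{close} give
\begin{align*}
\ip{a_y}{Aa_x}&=-\ip{Aa_y}{a_x}=-\ip{Ab}{a_x}+o(1)\\
&=\ip{b}{A(a_x-b)}+o(1)=\ip{b}{A(a_x-a_v)}+o(1).
\end{align*}
By Cauchy--Schwarz, the inequality of arithmetic and geometric means, and~\eqref{key},
\[
2\,|\ip{b}{A(a_x-a_v)}|\le\frac{\delta}{3}\,\beta+\frac3\delta\,\|A(a_x-a_v)\|^2
\le\delta\left(\tfrac13\beta+s(x)-2\sigma\right)+o(1).
\]
Claim~\ref{gap} also gives $s(x)^2-s(y)^2=\delta(s(x)-\sigma)+o(1)$. Combining these estimates with~\eqref{beta}, we get
\[
s(x)^2-s(y)^2+2\ip{a_y}{Aa_x}\ge\delta\left(\sigma-\tfrac13\beta\right)-o(1)\ge\tfrac1{288}-o(1).
\]
If $y\to x$ were an arc, then by Proposition~\ref{count}(b) its reversal would increase $I(C_3^+,T)$, contradicting extremality.
\end{proof}

This proves (i). Hence~\eqref{split} applies to $T$. The arcs inside $H$ affect only the first term on its right-hand side, so $T[H]$ is extremal, which is (ii).

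We turn to $L$. Let $r$ be the score function of the tournament $T[L]$, and let $\mu$ be the mean of $r^2$ over $L$.

\begin{claim}\label{qr}
We have $\lambda=f(\alpha)$, $\mu=O(1/n)$, and $\tau(T[L])=O(1/n)$.
\end{claim}

\begin{proof}
By Claim~\ref{cut}, $r(y)=(s(y)+h)/\ell$ for $y\in L$. By Claim~\ref{gap}, any two of these values differ by $o(1)$. Their mean is zero, so $\max|r|=o(1)$, and the mean of $r^3$ is $o(1)\mu$.

Divide~\eqref{split} by $\binom n4$. Apply~\eqref{rate} to the extremal tournaments $T$ and $T[H]$, and apply Proposition~\ref{count}(c) to $T[L]$. Both parts have linear size, so
\[
\lambda=h^4\lambda+h\ell^3(1-3\mu)+\tfrac18\ell^4\bigl(1+o(1)\mu-3\tau(T[L])\bigr)+O(1/n).
\]
Since $h\ell^3+\frac18\ell^4=(1-h^4)f(h)$, this rearranges to
\[
(1-h^4)\bigl(\lambda-f(h)\bigr)+\bigl(3h\ell^3+o(1)\bigr)\mu+\tfrac38\ell^4\,\tau(T[L])=O(1/n).
\]
The quantities $\lambda-f(h)$, $\mu$ and $\tau(T[L])$ are non-negative, the first one by~\eqref{lower}. Their coefficients are bounded below by a positive constant by Claim~\ref{gap}, so each quantity is $O(1/n)$. In particular, by~\eqref{lower} and Claim~\ref{calc},
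\[
f(\alpha)\le\lambda\le f(h)+O(1/n)\le f(\alpha)+O(1/n).
\]
Letting $n\to\infty$ gives $\lambda=f(\alpha)$.
\end{proof}

Claims~\ref{calc} and~\ref{qr} give the value of $i(C_3^+)$, and Proposition~\ref{count}(d) gives (iii). Only (iv) remains.

\begin{claim}\label{size}
$h=\alpha+O(1/n)$.
\end{claim}

\begin{proof}
By Proposition~\ref{count}(a) and Claim~\ref{sym}, every vertex lies in $\frac{n^3}{6}\lambda+O(n^2)$ copies of $C_3^+$. By (i), the average of this number over the vertices of $H$ is
\[
\frac{4I(C_3^+,T[H])}{|H|}+I(C_3,T[L])=\frac{n^3}{6}\left(h^3\lambda+\tfrac14\ell^3\right)+O(n^2),
\]
where we used (ii), \eqref{rate}, Proposition~\ref{count}(c) and $\mu=O(1/n)$. Comparing the two expressions gives $g(h)=\lambda+O(1/n)=g(\alpha)+O(1/n)$. Both $h$ and $\alpha$ lie in $[0,\frac12]$, and on this interval
\[
g'(t)=-\frac{3(1-t^2)}{4(1+t+t^2)^2}
\]
is bounded away from zero. The claim follows from the mean value theorem.
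\end{proof}

This establishes (iv), and with it the theorem.
\end{proof}

\section{Discussion}

The programs in~\cite{BLPP} that locate the degrees and orient the arcs take a nine-digit lower bound on $i(C_3^+)$ as input. For the same purpose we only needed $i(C_3^+)>\frac5{32}$. So little precision is enough because we never estimate the degrees in $H$ closely. In Claim~\ref{cut}, the unknown score $s(x)$ cancels between the gain $\delta(s(x)-\sigma)$ and the possible loss $\delta(\frac13\beta+s(x)-2\sigma)$.

Proposition~\ref{count}(c) also explains the inequality $3i(C_3^+,T)+2i(C_3,T)\le\frac78+o(1)$, which is proved by computer in~\cite{BLPP} and which we did not need. Every $n$-vertex tournament satisfies
\[
3i(C_3^+,T)+2i(C_3,T)=\tfrac78-\tfrac32\ip{s^2}{\one-s}-\tfrac98\tau(T)+O(1/n),
\]
and both subtracted terms are non-negative.

Finally, Claim~\ref{qr} shows that the out-degrees in $T_n[L_n]$ have variance $O(n)$. Our error terms are too coarse to say more.

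\begin{problem}
For large $n$, do any two out-degrees in $T_n[L_n]$ differ by at most one?
\end{problem}

\end{document}
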